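\documentclass{amsart}

\usepackage[letterpaper,hmargin=1in,vmargin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\field}{\Bbbk}
\newcommand{\vect}{\mathbf{vec}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sbetti}{\beta\mathcal{B}}
\newcommand{\dB}{\widehat{d_B}}
\newcommand{\even}{{2\N}}
\newcommand{\odd}{{2\N+1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\epsilon}{\varepsilon}
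\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the optimal stability constant for multigraded Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oudot and Scoccola proved that the bottleneck dissimilarity between the multigraded Betti numbers of two $n$-parameter persistence modules, $n\geq 2$, is at most $n^2-1$ times their interleaving distance.
We lower this factor to $n+1$.
For two-parameter modules we lower it to $2$, which is optimal.
We also show that, over every field, no factor smaller than $\lfloor n/(12\ln n)\rfloor$ is possible, even for free modules.
The optimal factor is thus linear in $n$ up to a logarithm.
The upper bounds come from encoding an interleaving as a single involution of the minimal resolutions, and from studying the cycles in its support.
The lower bound comes from a tensor power construction, which also disproves a conjecture of Bjerkevik on constrained invertibility problems.
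\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Context}

The multigraded Betti numbers of a multiparameter persistence module record the grades of the generators in its minimal free resolution.
A small perturbation of the module can create or destroy generators, so Betti numbers cannot be compared one homological degree at a time.
Oudot and Scoccola \cite{OS} showed that they become stable if generators of the same module, in degrees of opposite parity, may be matched to each other.
For $n\geq 2$ parameters, their main theorem \cite[Theorem~1.1]{OS} gives a matching whose cost is at most $n^2-1$ times the interleaving distance.

This factor matters because the cost of an optimal matching can be computed in polynomial time, while the interleaving distance is NP-hard to compute \cite{BBK}.
The smaller the factor, the better the resulting lower bound for the interleaving distance.
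Whether $n^2-1$ is tight was left open in \cite[Section~9]{OS}, including for $n=2$.
To our knowledge the bound has not been improved since, and the largest ratio attained by a known example is $3$, which comes from \cite[Example~5.2]{Bj21} and has $n=4$.
In particular, it was not known whether the factor has to grow with $n$.

\subsection*{Mathematical framework}

We use the conventions of \cite{OS}; see Section~\ref{sec:background} for details.
Fix a field $\field$.
For a finitely presentable module $M:\RR^n\to\vect$, let $\beta_j(M)$ be its multigraded Betti number in homological degree $j$, a finite multiset of points of $\R^n$.
Let $\beta_\even(M)$ and $\beta_\odd(M)$ be the unions of these multisets over even and over odd $j$.
The pair $\sbetti(M)=(\beta_\even(M),\beta_\odd(M))$ is the \emph{Betti signed barcode} of $M$.

A \emph{$c$-bijection} between two finite multisets of points is a bijection that moves each point by at most $c$ in the norm $\|\cdot\|_\infty$.
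The \emph{bottleneck distance} $d_B$ is the infimum of the $c$ for which a $c$-bijection exists, and the \emph{bottleneck dissimilarity} is
\[
\dB\big(\sbetti(M),\sbetti(N)\big)=d_B\big(\beta_\even(M)\cup\beta_\odd(N)\,,\;\beta_\odd(M)\cup\beta_\even(N)\big).
\]
We write $c_n$ for the least constant such that
\[
\dB\big(\sbetti(M),\sbetti(N)\big)\leq c_n\cdot d_I(M,N)
\]
for all finitely presentable $M,N:\RR^n\to\vect$, where $d_I$ is the interleaving distance.
A priori $c_n$ depends on $\field$, but all our bounds hold over every field.
In this notation, \cite{OS} proves $c_1=2$, and $c_n\leq n^2-1$ for $n\geq 2$.

\subsection*{Contributions}

Our first result, proven in Section~\ref{sec:upper}, replaces the quadratic bound by a linear one.

\begin{restatable}{theorem}{upperthm}\label{thm:upper}
Let $n\geq 1$ and let $M,N:\RR^n\to\vect$ be finitely presentable, with minimal resolutions of length at most $p$.
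Then
\[
\dB\big(\sbetti(M),\sbetti(N)\big)\leq \max(n-1,\,p+1)\cdot d_I(M,N).
\]
In particular, $c_n\leq n+1$.
\end{restatable}

The factor $n^2-1$ of \cite{OS} is a product: $n+1$ comes from the length of the resolutions, and $n-1$ from Bjerkevik's stability theorem for free modules \cite[Theorem~4.16]{Bj21}.
Theorem~\ref{thm:upper} replaces this product by a maximum.
It also extends Bjerkevik's constant $n-1$ from free modules to all modules of projective dimension at most $n-2$.

When $n=2$, both $n+1$ and $n^2-1$ equal $3$.
In Section~\ref{sec:two} we use an argument specific to the plane to settle this case, which is the most common one in applications.

\begin{restatable}{theorem}{twothm}\label{thm:two}
For all finitely presentable $M,N:\RR^2\to\vect$, we have
\[
\dB\big(\sbetti(M),\sbetti(N)\big)\leq 2\cdot d_I(M,N),
\]
and the factor $2$ is optimal. That is, $c_2=2$.
\end{restatable}

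Since $c_1=c_2$, one might hope for a bound that does not depend on $n$.
In Section~\ref{sec:lower} we show that there is none, and that Theorem~\ref{thm:upper} is close to optimal.

\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
For every $n\geq 3$ there are $1$-interleaved free modules $P,Q:\RR^n\to\vect$ of finite rank such that
\[
\dB\big(\sbetti(P),\sbetti(Q)\big)=d_B\big(\beta_0(P),\beta_0(Q)\big)\geq\Big\lfloor \frac{n}{12\ln n}\Big\rfloor.
\]
\end{restatable}

Altogether,
\[
c_1=c_2=2,\qquad\text{and}\qquad \Big\lfloor \frac{n}{12\ln n}\Big\rfloor\leq c_n\leq n+1\quad\text{for } n\geq 3.
\]
So $c_n=n^{1-o(1)}$.
We do not determine $c_n$ for any $n\geq 3$, and we do not know whether the logarithm is needed; see Section~\ref{sec:discussion}.

In Section~\ref{sec:consequences} we give two consequences.
The stability factor $(2n-1)^2$ for rank exact decompositions \cite{BOOS} drops to $4n-3$, again optimal up to a factor $O(\log n)$.
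And the conjecture on constrained invertibility problems posed in \cite[Section~6]{Bj25} is false.

\subsection*{Related work}

Our starting point is the persistent Schanuel lemma \cite[Proposition~1.2]{OS}.
We refine it in Proposition~\ref{prop:homotopies}, keeping track of how the interleaving changes homological degrees.
The construction is an adaptation of the higher homotopies of Shamash \cite{Sh} and Eisenbud \cite{Ei}.
Berkouk \cite{Be} had earlier shown that resolutions are interleaved up to homotopy.
Asashiba and Patel \cite{AP} prove a stability theorem for minimal resolutions using a different distance, which involves the differentials and allows padding by contractible complexes.

The idea of combining Hall's theorem with an ordering by the sum of the coordinates is due to Bjerkevik \cite{Bj21}.
The proof of Theorem~\ref{thm:upper} corrects that ordering by a term depending on the homological degree.

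The lower bound borrows two ideas.
Restricting a tensor power of a singular cyclic matrix to a set of words on which it becomes the identity is a technique from the study of Sperner capacity \cite{Bl,CFGLS}.
The way we turn the resulting retraction into an interleaving is a finite form of the Eilenberg swindle.

\section{Background and notation}\label{sec:background}

\subsection*{Persistence modules and interleavings}

An \emph{$n$-parameter persistence module} is a functor $M:\RR^n\to\vect$ from the product poset $\RR^n$ to finite-dimensional $\field$-vector spaces.
For $x\in\R^n$ and $\delta\in\R$, we write $x+\delta$ for the point obtained by adding $\delta$ to every coordinate.
The \emph{shift} $M[\delta]$ is given by $M[\delta](x)=M(x+\delta)$.
For $\delta\geq 0$, the structure maps give a natural morphism $\iota_\delta:M\to M[\delta]$.
We omit shifts of morphisms from the notation, so the composite of $f:M\to N[\delta]$ and $g:N\to N'[\delta']$ is $gf:M\to N'[\delta+\delta']$.

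An \emph{$\epsilon$-interleaving} is a pair $f:M\to N[\epsilon]$, $g:N\to M[\epsilon]$ with $gf=\iota_{2\epsilon}$ and $fg=\iota_{2\epsilon}$.
The distance $d_I(M,N)$ is the infimum of the $\epsilon>0$ for which one exists \cite{Le}.

\subsection*{Free modules and matrices}

A \emph{barcode} is a finite set $A$ together with a \emph{position} in $\R^n$ for each of its elements.
Different elements may have the same position, and we use the same symbol for an element and its position.
Unions of barcodes are disjoint unions.
Let $F_a$ be the module that equals $\field$ on $\{x:x\geq a\}$ and $0$ elsewhere, with identity maps where possible, and let $F_A=\bigoplus_{a\in A}F_a$.
These are the \emph{free modules} of finite rank. They are projective.

Let $\field^A$ be the vector space with basis $A$.
A linear map $\phi:\field^A\to\field^B$ \emph{has shift $\delta$} if its matrix satisfies
\[
\phi_{ba}\neq 0\quad\Longrightarrow\quad b\leq a+\delta.
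\]
Shifts add under composition.
Since $\Hom(F_a,F_b[\delta])=F_b(a+\delta)$, evaluation at a sufficiently large point of $\RR^n$ identifies morphisms $F_A\to F_B[\delta]$ with linear maps $\field^A\to\field^B$ of shift $\delta$.
This identification respects composition and sends $\iota_\delta$ to the identity.
Hence $F_A$ and $F_B$ are $\epsilon$-interleaved if and only if some isomorphism $\field^A\to\field^B$ and its inverse both have shift $\epsilon$.

\subsection*{Betti numbers}

A module is \emph{finitely presentable} if it is the cokernel of a morphism of free modules of finite rank.
Such a module $M$ has a minimal free resolution $P_\bullet\to M$, unique up to isomorphism, and $\beta_j(M)$ is the barcode with $P_j\cong F_{\beta_j(M)}$.
By Hilbert's syzygy theorem, $P_j=0$ for $j>n$; see \cite[Section~2]{OS}.

\subsection*{Hall's theorem}

A finite bipartite graph with sides $X$ and $Y$ of equal size has a perfect matching if and only if every $A\subseteq X$ has at least $|A|$ neighbors in $Y$ \cite{Ha}.

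\section{Linear stability of Betti signed barcodes}\label{sec:upper}

We first lift an interleaving to an involution of the resolutions.
We then show that the absence of a matching forces a certain kind of cycle in the support of this involution, and finally we rule out such cycles.

\begin{proposition}\label{prop:homotopies}
Let $M$ and $N$ be $\epsilon$-interleaved, with projective resolutions $P_\bullet$ and $Q_\bullet$.
Let $C_\bullet=P_\bullet\oplus Q_\bullet$, with differential $\partial$.
There are morphisms $D_r:C_j\to C_{j+r-1}[r\epsilon]$, for $r,j\geq 0$, with $D_0=\partial$ and such that:
\begin{enumerate}
\item[(a)] $D_r$ preserves the summands $P_\bullet$ and $Q_\bullet$ if $r$ is even, and exchanges them if $r$ is odd;
\item[(b)] $\sum_{a+b=r}D_aD_b$ equals $\iota_{2\epsilon}$ if $r=2$, and $0$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Lift the two interleaving morphisms to chain maps.
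Together they form a chain map $u:C_\bullet\to C_\bullet[\epsilon]$ that exchanges the summands, and $u^2$ lifts the morphism $\iota_{2\epsilon}$ of $M\oplus N$.
Put $D_1=(-1)^ju$ on $C_j$.
Then (b) holds for $r\leq 1$, and $D_1^2=u^2$.

Let $r\geq 2$, and assume that $D_0,\dots,D_{r-1}$ satisfy (a) and the identities in (b) of index less than $r$.
Define $\Theta:C_j\to C_{j+r-2}[r\epsilon]$ by
\[
\Theta=\iota_{2\epsilon}-u^2\quad\text{if } r=2,\qquad\qquad \Theta=-\sum_{0<a<r}D_aD_{r-a}\quad\text{if } r\geq 3.
\]
We need $D_r$ with $\partial D_r+D_r\partial=\Theta$.

We claim that $\partial\Theta=\Theta\partial$.
This is clear if $r=2$.
If $r\geq 3$, let $t$ be a formal variable and $\Delta=\sum_{a<r}t^aD_a$, so that $\Delta^2\equiv t^2\iota_{2\epsilon}-t^r\Theta$ modulo $t^{r+1}$.
Now $\Delta$ commutes with $\Delta^2$, and it commutes with $\iota_{2\epsilon}$ by naturality.
Comparing coefficients of $t^r$ gives the claim.

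We define $D_r$ on $C_j$ by induction on $j$, starting from $C_{-1}=0$.
The morphism $\phi=\Theta-D_r\partial$ is already defined on $C_j$, and
\[
\partial\phi=\Theta\partial-(\partial D_r)\partial=\Theta\partial-(\Theta-D_r\partial)\partial=0.
\]
If $j+r-2\geq 1$, then $\phi$ takes values in the image of $\partial$, by exactness.
Otherwise $r=2$ and $j=0$, and the same holds because $\phi=\iota_{2\epsilon}-u^2$ is killed by the augmentation.
By projectivity, $\phi=\partial D_r$ for some $D_r:C_j\to C_{j+r-1}[r\epsilon]$.
Since $\phi$ preserves or exchanges the summands according to the parity of $r$, we can lift separately on $P_j$ and on $Q_j$, and obtain (a).
\end{proof}

Until the end of Section~\ref{sec:two}, let $M$ and $N$ be finitely presentable and $\epsilon$-interleaved, with $\epsilon>0$.
Put
\[
X=\beta_\even(M)\cup\beta_\odd(N),\qquad Y=\beta_\odd(M)\cup\beta_\even(N),\qquad Z=X\cup Y.
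\]
We call $X$ and $Y$ the two \emph{sides}.
Besides its position, each $z\in Z$ has a homological degree $\deg z$.

\begin{definition}\label{def:arrow}
For $x,y\in Z$, there is an \emph{arrow} $x\to y$ if $x$ and $y$ lie on opposite sides and the integer $r=\deg y-\deg x+1$ satisfies
\[
r\geq 0\qquad\text{and}\qquad y\leq x+r\epsilon.
\]
A \emph{cycle} of length $m\geq 1$ is a sequence of arrows $z_0\to z_1\to\dots\to z_m=z_0$.
It is \emph{$c$-separated} if any two of its vertices that lie on opposite sides, consecutive or not, are at distance greater than $c$.
\end{definition}

\begin{lemma}\label{lem:cycle}
Let $c\geq 0$. If there is no $c$-bijection between $X$ and $Y$, then there is a $c$-separated cycle.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:homotopies} to the minimal resolutions, and regard $D=\sum_r D_r$ as a linear endomorphism of $\field^Z$.
By (b), $D^2=\id$.
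The map $D_r$ changes the degree by $r-1$, and it exchanges $M$ and $N$ exactly when $r$ is odd, so it always exchanges the two sides.
It also has shift $r\epsilon$.
Hence $D_{yx}\neq 0$ implies $x\to y$.
In particular $D$ restricts to an isomorphism $\field^X\to\field^Y$, so $|X|=|Y|$.

By Hall's theorem there is $A\subseteq X$ such that the set $B$ of elements of $Y$ within distance $c$ of some element of $A$ has $|B|<|A|$.
So there is a nonzero $v\in\field^A$ such that $w=Dv$ has all its coordinates in $B$ equal to zero.
Every element of the support of $v$ is then at distance greater than $c$ from every element of the support of $w$.
Since $w=Dv$ and $v=Dw$, each element of either support receives an arrow from an element of the other.
Following these arrows backwards, we eventually repeat a vertex and obtain a $c$-separated cycle.
\end{proof}

\upperthm*

\begin{proof}
Let $c=\max(n-1,p+1)\,\epsilon$.
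By Lemma~\ref{lem:cycle}, it is enough to show that there is no $c$-separated cycle.
For $z\in Z$, put
\[
\ell(z)=z_1+\dots+z_n-(n-1)\,\epsilon\deg z,
\]
where $z_1,\dots,z_n$ are the coordinates of $z$.
Let $x\to y$ be an arrow with $\|x-y\|_\infty>c$, and let $r=\deg y-\deg x+1\leq p+1$.
Every coordinate of $y-x$ is at most $r\epsilon\leq c$, so some coordinate is less than $-c$.
Therefore
\[
\ell(y)-\ell(x)<-c+(n-1)\,r\epsilon-(n-1)(r-1)\,\epsilon=(n-1)\,\epsilon-c\leq 0.
\]
Thus $\ell$ would decrease strictly along every arrow of a $c$-separated cycle, which is impossible.
The last assertion follows by taking $p=n$.
\end{proof}

\section{Optimal stability in the two-parameter case}\label{sec:two}

When $n=2$ and $c=2\epsilon$, the function $\ell$ can increase along arrows from degree $0$ to degree $2$.
We therefore argue differently, by showing that a shortest separated cycle can never change direction.

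\begin{lemma}\label{lem:plane}
If $n=2$, there is no $2\epsilon$-separated cycle.
\end{lemma}

\begin{proof}
Rescale so that $\epsilon=1$, and put $\tilde z=z-\deg z\in\R^2$ for $z\in Z$.
All degrees lie in $\{0,1,2\}$.
So, for $x$ and $y$ on opposite sides,
\begin{equation}\label{eq:arrow}
x\to y\quad\Longleftrightarrow\quad \tilde y\leq\tilde x+1\ \text{ and }\ (\deg x,\deg y)\neq(2,0).
\end{equation}
Assume that there is a $2$-separated cycle.
Take one of minimal length $m$, and index its vertices $z_t$ periodically by $t\in\Z$.
Note that $z_s$ and $z_t$ lie on the same side exactly when $t-s$ is even.
Any cycle through a subset of these vertices is also $2$-separated, so minimality gives:
\begin{equation}\label{eq:chord}
\text{if there is an arrow } z_s\to z_t,\ \text{ then } t\equiv s+1 \pmod m.
\end{equation}

Call the arrows $z_t\to z_{t+1}$ \emph{steps}.
A step from degree $0$ to degree $2$ is a \emph{jump}, and any other step is a \emph{descent}.
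Two jumps are never consecutive.
If $x\to y$ is a descent, then $y\leq x+2$, so by separation the $i$th coordinate of $y-x$ is less than $-2$ for some $i\in\{1,2\}$.
Choose one such $i$ and call it the \emph{type} of the descent.
Since $\deg y\geq\deg x-1$, we get:
\begin{equation}\label{eq:descent}
\begin{minipage}{0.8\textwidth}
along a descent of type $i$, the $i$th coordinate of $\tilde z$ decreases by more than $1$; along any step, each coordinate of $\tilde z$ increases by at most $1$.
\end{minipage}
\end{equation}
We write $a\ll b$ if $a$ is strictly smaller than $b$ in both coordinates.

\smallskip
\noindent\emph{Claim 1. If $t-s$ is even and $\tilde z_t\ll\tilde z_s$, then $\deg z_{s-1}=\deg z_s=2$ and $\deg z_t=\deg z_{t+1}=0$.}

We have $t\not\equiv s\pmod m$, since $\tilde z_t\neq\tilde z_s$.
By \eqref{eq:chord}, there is no arrow $z_{s-1}\to z_t$ and no arrow $z_s\to z_{t+1}$.
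But both pairs lie on opposite sides, and
\[
\tilde z_t\leq\tilde z_s\leq\tilde z_{s-1}+1,\qquad \tilde z_{t+1}\leq\tilde z_t+1\leq\tilde z_s+1.
\]
By \eqref{eq:arrow}, both pairs have degrees $(2,0)$.

\smallskip
\noindent\emph{Claim 2. Consecutive descents have the same type.}

Call $z_t$ a \emph{turn} if the steps into and out of it are descents of different types.
At a turn, $\tilde z_{t+1}\ll\tilde z_{t-1}$ by \eqref{eq:descent}.
Claim~1 then gives $\deg z_{t-1}=2$ and $\deg z_{t+1}=0$, which forces $\deg z_t=1$ by \eqref{eq:arrow}.
So every turn has degree $1$.

Suppose that $z_0$ is a turn.
We show by induction that $\deg z_{-j}=2$ and $\deg z_j=0$ for all $j\geq 1$.
We have just seen the case $j=1$.
If the statement holds up to $j$, then the degrees along $z_{-j},\dots,z_j$ are $2,\dots,2,1,0,\dots,0$.
So these $2j$ steps are descents, and $z_0$ is the only turn between two of them.
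Hence the first $j$ have one type and the last $j$ have the other, and $\tilde z_j\ll\tilde z_{-j}$ by \eqref{eq:descent}.
Claim~1 gives the statement for $j+1$.
Taking $j=m$ contradicts $\deg z_m=\deg z_0=1$.

\smallskip
\noindent\emph{Claim 3. The descents immediately before and after a jump have the same type.}

Suppose that $z_1\to z_2$ is a jump and that $z_0\to z_1$ and $z_2\to z_3$ have different types.
By \eqref{eq:descent}, $\tilde z_3\leq\tilde z_0+1$.
Since $\deg z_1=0$, we have $\deg z_0\leq 1$, so there is an arrow $z_0\to z_3$ by \eqref{eq:arrow}.
Then $m$ divides $2$ by \eqref{eq:chord}, so $z_0=z_2$.
This contradicts $\deg z_2=2$.

\smallskip
By Claims 2 and 3, all descents have the same type $i$.
At least half of the $m$ steps are descents.
By \eqref{eq:descent}, the $i$th coordinate of $\tilde z_m$ is then strictly smaller than that of $\tilde z_0$, a contradiction.
\end{proof}

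\twothm*

\begin{proof}
The inequality follows from Lemmas~\ref{lem:cycle} and~\ref{lem:plane}.
For optimality, let $M=F_{(0,0)}/F_{(2,2)}$ and $N=0$.
These modules are $1$-interleaved, since $\iota_2$ vanishes on $M$.
Here $X=\{(0,0)\}$ and $Y=\{(2,2)\}$, so the dissimilarity is $2$.
\end{proof}

\section{A nearly linear lower bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}.
The first step is to construct a barcode $A$ that is a retract, with small shifts, of a barcode having very few points near $A$.

\begin{lemma}\label{lem:retract}
Let $L\geq 2$ and $d\geq 1$ be integers, and let $q=2L$.
There are barcodes $A$ and $W=B\cup B'$ in $\R^{2d}$, and linear maps $\sigma:\field^A\to\field^W$ of shift $0$ and $\pi:\field^W\to\field^A$ of shift $1$, such that:
\begin{enumerate}
\item[(a)] $\pi\sigma=\id$;
\item[(b)] $|A|\geq q^d/(dq)$ and $|B|=(q-1)^d$;
\item[(c)] $\|a-b'\|_\infty\geq L$ for all $a\in A$ and $b'\in B'$.
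\end{enumerate}
\end{lemma}

\begin{proof}
Consider two barcodes $E=\{e_0,\dots,e_{q-1}\}$ and $E'=\{b_0,\dots,b_{q-2},\ast\}$ in $\R^2$.
The elements $e_j$ and $b_j$ have position $(j,j)$, and $\ast$ has position $(q-1,-1)$.
Define $S:\field^E\to\field^{E'}$ and $T:\field^{E'}\to\field^E$ by
\begin{align*}
Se_j&=b_j\quad(j\leq q-2), & Se_{q-1}&=\ast-(b_0+\dots+b_{q-2}),\\
Tb_j&=e_j-e_{j+1}\quad(j\leq q-2), & T\ast&=e_0.
\end{align*}
Then $S$ has shift $0$ and $T$ has shift $1$.
Moreover,
\begin{equation}\label{eq:TS}
TSe_j=e_j-e_{j+1}\quad(j\leq q-2),\qquad TSe_{q-1}=e_0-(e_0-e_{q-1})=e_{q-1}.
\end{equation}
The distance from $\ast$ to $e_j$ is $\max(q-1-j,\,j+1)\geq q/2=L$.

Regard $E^d$ and $W=(E')^d$ as barcodes in $\R^{2d}$ by concatenating positions.
The tensor powers $S^{\otimes d}:\field^{E^d}\to\field^W$ and $T^{\otimes d}:\field^W\to\field^{E^d}$ still have shifts $0$ and $1$.
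Define the \emph{level} of a word $(e_{j_1},\dots,e_{j_d})$ to be $j_1+\dots+j_d$.
There are $d(q-1)+1\leq dq$ levels, so the set $A$ of all words of some one level has at least $q^d/(dq)$ elements.
Let $\sigma$ be the restriction of $S^{\otimes d}$ to $\field^A$, and let $\pi$ be $T^{\otimes d}$ followed by the coordinate projection onto $\field^A$.
By \eqref{eq:TS}, the map $(TS)^{\otimes d}$ sends each word to itself plus a combination of words of strictly higher level.
This proves (a).

Let $B\subseteq W$ consist of the words without the letter $\ast$, and let $B'$ consist of the others.
Then (b) holds.
For (c), look at the two coordinates corresponding to an occurrence of $\ast$.
\end{proof}

The second step uses one more parameter.
A chain of copies of $W$ carries the whole of $\field^A$ over a long distance, although it has too few points near $A$ to carry a matching.

\begin{proposition}\label{prop:chain}
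In the setting of Lemma~\ref{lem:retract}, consider the barcodes
\[
X=\big(A\times\{0\}\big)\cup\big(W\times\{1,\dots,L-1\}\big),\qquad
Y=\big(W\times\{1,\dots,L-1\}\big)\cup\big(A\times\{L\}\big)
\]
in $\R^{2d+1}$.
Then $F_X$ and $F_Y$ are $1$-interleaved.
If $|A|>(L-1)|B|$, then $d_B(X,Y)\geq L$.
\end{proposition}

\begin{proof}
Write $v^{(t)}$ for the copy at height $t$ of a vector $v$ of $\field^A$ or $\field^W$.
Let $\rho=\id-\sigma\pi$, which has shift $1$.
Define $\Phi:\field^X\to\field^Y$ and $\Psi:\field^Y\to\field^X$ as follows, for $a\in A$ and $w\in W$:
\begin{align*}
\Phi a^{(0)}&=(\sigma a)^{(1)}, &
\Phi w^{(t)}&=(\rho w)^{(t)}+\begin{cases}(\sigma\pi w)^{(t+1)}&\text{if } t<L-1,\\ (\pi w)^{(L)}&\text{if } t=L-1,\end{cases}\\
\Psi a^{(L)}&=(\sigma a)^{(L-1)}, &
\Psi w^{(t)}&=(\rho w)^{(t)}+\begin{cases}(\sigma\pi w)^{(t-1)}&\text{if } t>1,\\ (\pi w)^{(0)}&\text{if } t=1.\end{cases}
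\end{align*}
Both maps have shift $1$: each term has shift $1$ in the first $2d$ coordinates and changes the height by at most $1$.
Since $\pi\sigma=\id$, we have $\field^W=\sigma(\field^A)\oplus\ker\pi$.
The map $\Phi$ fixes every copy of $\ker\pi$, and it moves the copy of $\field^A$ at height $t$ to the one at height $t+1$, for $0\leq t<L$.
The map $\Psi$ fixes the former and moves the latter back.
So $\Psi=\Phi^{-1}$, and the two modules are $1$-interleaved.

Suppose that there is a $c$-bijection $X\to Y$ with $c<L$.
It cannot send an element of $A\times\{0\}$ into $A\times\{L\}$, because of the height.
By Lemma~\ref{lem:retract}(c), it cannot send one into a copy of $B'$.
So it embeds $A\times\{0\}$ in $B\times\{1,\dots,L-1\}$, and $|A|\leq(L-1)|B|$.
\end{proof}

\lowerthm*

\begin{proof}
The equality holds because free modules have no Betti numbers in positive degree.
Let $L=\lfloor n/(12\ln n)\rfloor$.
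If $L\leq 1$, take $P=F_{(0,\dots,0)}$ and $Q=F_{(1,\dots,1)}$.
Otherwise, let $q=2L$ and $d=\lfloor(n-1)/2\rfloor$, so that $(n-2)/2\leq d\leq n/2$.
Using $(\ln n)/n\leq 1/e$ and $e^{6/e}<10$, we get
\[
\Big(\frac{q}{q-1}\Big)^d\geq e^{d/q}\geq \exp\Big(3\Big(1-\frac2n\Big)\ln n\Big)=n^3\,e^{-6(\ln n)/n}>\frac{n^3}{10}.
\]
On the other hand, $dqL\leq nL^2\leq n^3/144$.
So Lemma~\ref{lem:retract}(b) gives $|A|/|B|>L$, and Proposition~\ref{prop:chain} provides the required modules in $2d+1$ parameters.
If $n=2d+2$, append a coordinate $0$ to every position.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Stability of rank exact decompositions}

We recall the following from \cite{BOOS}.
A short exact sequence of modules is \emph{rank exact} if the rank invariant is additive on it.
The indecomposable projectives for this exact structure are the \emph{hook modules}, that is, the modules $F_a$ and $F_a/F_b$ with $a<b$.
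Two facts are proven there:
\begin{enumerate}
\item[(i)] Every finitely presentable $M:\RR^n\to\vect$ has a minimal rank projective resolution, of length at most $2n-2$, whose terms are finite direct sums of hooks.
\item[(ii)] If two finite direct sums of hooks are $\epsilon$-interleaved, then there is a $(2n-1)\epsilon$-matching between their summands.
\end{enumerate}
Here a \emph{$\delta$-matching} is a partial bijection in which matched hooks are $\delta$-interleaved and unmatched hooks are $\delta$-interleaved with $0$.
The \emph{rank exact decomposition} $\B^{\mathrm{rk}}(M)$ is the pair formed by the hooks in even degrees and the hooks in odd degrees of the resolution in (i).
The dissimilarity $\dB$ is defined as before, using $\delta$-matchings.
It is shown in \cite{BOOS} that $\B^{\mathrm{rk}}$ is stable with factor $(2n-1)^2$.

\begin{corollary}\label{cor:rank}
For all finitely presentable $M,N:\RR^n\to\vect$, we have
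\[
\dB\big(\B^{\mathrm{rk}}(M),\B^{\mathrm{rk}}(N)\big)\leq(4n-3)\cdot d_I(M,N).
\]
For $n\geq 3$, the factor cannot be made smaller than $\lfloor n/(12\ln n)\rfloor$.
\end{corollary}

\begin{proof}
Let $M$ and $N$ be $\epsilon$-interleaved, with minimal rank projective resolutions $P_\bullet$ and $Q_\bullet$.
The proof of Proposition~\ref{prop:homotopies} uses only that $\Hom(P_j,-)$ and $\Hom(Q_j,-)$ take every shift of the augmented resolutions to an exact sequence.
This holds here, since shifts preserve rank exactness.
The resulting maps $D_r$ add up to an $\epsilon$-interleaving between
\[
\bigoplus_{j\text{ even}}P_j[j\epsilon]\oplus\bigoplus_{j\text{ odd}}Q_j[j\epsilon]
\qquad\text{and}\qquad
\bigoplus_{j\text{ odd}}P_j[j\epsilon]\oplus\bigoplus_{j\text{ even}}Q_j[j\epsilon].
\]
Apply (ii) to these two modules.
Being $\delta$-interleaved with $0$ is invariant under shifts.
If $H[i\epsilon]$ is matched with $H'[j\epsilon]$, then $H$ and $H'$ are $(2n-1+|i-j|)\epsilon$-interleaved, and $|i-j|\leq 2n-2$ by (i).
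This proves the inequality.

A free module is its own minimal rank projective resolution.
No $F_a$ is interleaved with $0$, and $d_I(F_a,F_b)=\|a-b\|_\infty$.
So the last assertion follows from Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Constrained invertibility problems}

A \emph{constrained invertibility problem} asks for an invertible matrix with prescribed zeros in the matrix and in its inverse \cite{BBK}.
To an isomorphism $\Phi:\field^X\to\field^Y$, associate the directed bipartite graph $G_\Phi$ on $X\cup Y$ with an edge from $x$ to $y$ when $\Phi_{yx}\neq 0$, and an edge from $y$ to $x$ when $(\Phi^{-1})_{xy}\neq 0$.
Bjerkevik \cite[Section~6]{Bj25} conjectured that every solvable problem has a permutation matrix as a solution once its constraints are weakened by a bounded amount.
In terms of graphs, this asks for a universal constant $c$ such that, for every $\Phi$, there is a bijection $X\to Y$ in which each matched pair is joined in both directions by paths of length at most $c$ in $G_\Phi$.

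\begin{corollary}\label{cor:ci}
Over every field, there is no such constant $c$.
\end{corollary}

\begin{proof}
Given $c$, Theorem~\ref{thm:lower} provides barcodes $X$ and $Y$ with $d_B(X,Y)>c$, and an isomorphism $\Phi:\field^X\to\field^Y$ such that $\Phi$ and $\Phi^{-1}$ have shift $1$.
A path of length at most $c$ from $z$ to $z'$ in $G_\Phi$ gives $z'\leq z+c$.
So a bijection as above would be a $c$-bijection.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection*{The logarithmic gap}

The main question left open is whether $c_n$ grows linearly or like $n/\log n$, or at some rate in between.
In Section~\ref{sec:lower}, the tensor power gains a factor of about $e^{d/q}$.
This gain has to pay for the number of levels in Lemma~\ref{lem:retract} and for the number of copies of $W$ in Proposition~\ref{prop:chain}.
Each of these is at least $L-1$, so each forces $d$ to be of order at least $L\log L$.
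A linear lower bound would have to avoid both losses.

Theorem~\ref{thm:lower} also applies to Bjerkevik's theorems for free and for rectangle decomposable modules \cite{Bj21}, since free modules are rectangle decomposable.
Their factors $n-1$ and $2n-1$ are therefore optimal up to $O(\log n)$, and the same gap remains there.

\subsection*{Theorem~\ref{thm:two} for general $n$}

The argument of Section~\ref{sec:two} uses only the conditions of Definition~\ref{def:arrow}.
For odd $n$, these conditions alone cannot give a factor below $n+1$.
To see this, take $\epsilon=1$.
For $0\leq j\leq n$, let $z_j\in\beta_j(M)$ be a point whose first $j$ coordinates are $n+1$ and whose other coordinates are $0$.
Then $z_n\to z_{n-1}\to\dots\to z_0\to z_n$ is a cycle, and it is $c$-separated for every $c<n+1$.
Such a cycle does not by itself obstruct a matching, so it gives no lower bound for $c_n$.
In particular, we do not know whether $c_3=4$.

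\end{document}
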